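\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sico}{\mathrm{sc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\eps}{\varepsilon}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}

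\begin{document}
\title{The twisted root data which satisfy\\ the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
{\small Let $\Psi$ be a twisted root datum over a global field of any characteristic. T.-Y.~Lee gave sufficient conditions on $\Psi$ for all the oriented embedding functors $\fE(G,\Psi,u)$ to satisfy the local-global principle. We give a necessary and sufficient condition and make it explicit in every type. We show that the principle holds, together with weak approximation, whenever the torus of $\sico(\Psi)$ is simple. We also determine all the obstruction groups. They are elementary abelian $2$-groups, and we find the exact range of their ranks in each type. The main tool is that the second Shafarevich group of a maximal torus of a simply connected group is always killed by $2$.

\noindent{\bf Key words:} maximal torus, root datum, embedding functor, local-global principle, weak approximation

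\noindent{\bf MSC 2020:} 11E72, 14G12, 17B22, 20G30.}

\section*{Introduction}

Let $k$ be a global field, $G$ a reductive $k$-group, and $\Psi$ a twisted root datum over $k$ of the same type. Starting from the work of Prasad and Rapinchuk on algebras with involution \cite{PR}, Lee \cite{L} attached to an orientation $u$ of $\Psi$ with respect to $G$ a homogeneous space $\fE(G,\Psi,u)$, the \emph{oriented embedding functor}. Its points are the embeddings of the torus of $\Psi$ into $G$ which respect the roots and the orientation. Let us say that $\Psi$ \emph{satisfies the local-global principle} if, for every pair $(G,u)$, this space has a $k$-point as soon as it has points over all completions of $k$.

Let $T$ be the torus of the simply connected datum $\sico(\Psi)$. Using Borovoi's method \cite{Bo1}, Lee showed that the only obstruction lies in $\sha^2(k,T)$. The main arithmetic theorem of \cite{L} states that $\Psi$ satisfies the local-global principle if it is of type $C$ or if its torus is anisotropic at some place, and also if it is generic.

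For classical groups in characteristic not $2$, the obstruction was then computed by Bayer-Fluckiger, Lee and Parimala (\cite{BLP1}, \cite{BLP2}, \cite{BLP3}; see also \cite{BF}). The principle was proved in type $G_2$ over number fields by Beli, Gille and Lee \cite{BGL}, and in type $F_4$ in characteristic not $2$ or $3$ by Fiori and Scavia \cite{FS}. Fiori \cite{F} treated many cases in type $D_4$. For quasi-split $G$ a rational point always exists (\cite{Gi}, \cite{Ra}, \cite{GL}).

In this article we replace the hypotheses of Lee's theorem by a necessary and sufficient condition, with no restriction on the type or the characteristic. Let $L/k$ be a finite Galois extension splitting $T$, with group $\Gamma$. Let $Q\subseteq P$ be the coroot and coweight lattices. A vector of $P$ is \emph{locally anisotropic} if the sum of its conjugates under some decomposition group is zero. Let $Q_\an$ (resp.\ $P_\an$) be the group generated by the locally anisotropic vectors of $Q$ (resp.\ $P$), and put
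$$\Ob(\Psi)=(Q\cap P_\an)/Q_\an .$$

\begin{theoA}
The datum $\Psi$ satisfies the local-global principle if and only if $\Ob(\Psi)=0$. This holds if and only if it holds for each absolutely simple factor of $\sico(\Psi)$ over its field of definition. For $\Psi$ absolutely simple, the principle fails exactly in the following cases.
\begin{itemize}
\item[1.] $\Psi$ is of type ${}^2A_{n-1}$ with $n$ even, $B_n$, ${}^1D_n$ or ${}^2D_n$, and its graph (Section \ref{s:cl}) has at least two connected components.
\item[2.] $\Psi$ is of type ${}^3D_4$, and there are orthogonal coroots $e_1,\dots,e_4$, with reflections $s_1,\dots,s_4$, having the following properties. The group $\Gamma$ acts as $\fA_4\times\langle s_4\rangle$, where the alternating group $\fA_4$ is generated by $s_1s_2$ and the cyclic permutation of $e_1,e_2,e_3$. Every decomposition group whose image in $\fA_4$ has order divisible by $4$ fixes $e_4$.
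\item[3.] $\Psi$ is of type $E_7$, and there is a root $\alpha$ having the following properties. It vanishes on all locally anisotropic coroots other than $\pm\alpha^\vee$, and it takes both even and odd values on the locally anisotropic vectors of $P\setminus Q$.
\end{itemize}
\end{theoA}

In cases 2 and 3 we also decide, by a parity condition, for which pairs $(G,u)$ there is a rational point (Propositions \ref{p:D4} and \ref{p:E7}).

Our second result weakens the hypothesis ``generic'' and strengthens the conclusion. A $k$-torus is \emph{simple} if it has no nontrivial proper $k$-subtorus.

\begin{theoB}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[1.] the torus of each $k$-simple factor of $\sico(\Psi)$ is simple;
\item[2.] the Sylow $2$-subgroups of $\Gamma$ are cyclic.
\end{itemize}
Then for every $(G,u)$ the set $\fE(G,\Psi,u)(k)$ is dense in $\prod_v\fE(G,\Psi,u)(k_v)$.
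\end{theoB}

We will see that $\Ob(\Psi)$ is exactly the set of obstruction classes of the pairs $(G,u)$ with points everywhere locally. Our last result lists the groups which arise. For an integer $c\geq1$, let $q$ be the largest power of $2$ with $q\leq c$, and put
$$a(c)=q(3c-2q),\qquad b(c)=\tfrac12\,q(3c-2q+1).$$

\begin{theoC}
For every $\Psi$, the group $\sha^2(k,T)$ and its subgroup $\Ob(\Psi)$ are killed by $2$. Let $r\geq1$. Over any given global field, there is an absolutely simple $\Psi$ of a given type with $\Ob(\Psi)\simeq(\Z/2)^r$ exactly in the following cases.
$$\begin{array}{c|c}
\text{type}&\text{condition}\\ \hline
{}^2A_{n-1}& n\text{ even and }n\geq a(r+1)\\
B_n,\ {}^1D_n& n\geq b(r+1)\\
{}^2D_n& n\geq 2b(r)+1\\
{}^3D_4& r=1\\
E_7& r\leq3
\end{array}$$
\end{theoC}

Here $n\geq4$ in type $D_n$. One has $a(c)\geq c^2$ and $b(c)\geq c(c+1)/2$, with equality when $c$ is a power of $2$. So in the classical rows the largest $r$ grows like $\sqrt n$.

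Some ingredients are not new. Measuring the failure of a torus to transfer to an inner form by a sum of local Tate--Nakayama invariants goes back to Langlands \cite[Chap.~VII]{La} and Kottwitz \cite{Ko}, and Theorem \ref{t:crit}(1) is a version of their criterion and of Borovoi's. The graph of Section \ref{s:cl} is that of Bayer-Fluckiger, Lee and Parimala, and Proposition \ref{p:cl} is a lattice form of their computation. We include proofs since we need these statements in all characteristics. Klein four subgroups of Weyl groups were used in \cite{CKPR} to produce nonzero Shafarevich groups of weight lattices.

Section 1 collects general facts. Theorem A is proved in Section 2, and Theorems B and C in Section 3.

\section{Notation and general facts}

\subsection{Lattices and permutation groups}

Let $H$ be a finite group acting on a lattice or a $\Q$-vector space $Y$. We write $Y(H)$ for the kernel of $\sum_{h\in H}h$, and $Y(\gamma)$ for $Y(\langle\gamma\rangle)$. For an invariant inner product, $Y(H)$ consists of the vectors orthogonal to $Y^H$. Let $I_HY=\sum_h(h-1)Y$. For a lattice $Y$, put
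$$\rC(H,Y)=Y(H)\Big/\sum_{\gamma\in H}Y(\gamma).$$
This is a quotient of the Tate group $\hat\rH^{-1}(H,Y)=Y(H)/I_HY$, so it is finite and killed by $|H|$. It is additive in $Y$ and depends only on the image of $H$ in $\Aut(Y)$.

A family $\sD$ of subgroups of $H$ is \emph{admissible} if it is stable under conjugation and contains the cyclic subgroups. Put $Y_\sD=\sum_{D\in\sD}Y(D)$. Then $Y(H)/Y_\sD$ is the torsion subgroup of $Y/Y_\sD$, and is a quotient of $\rC(H,Y)$.

\begin{lemma}\label{l:syl}
{\rm(1)} If $S$ is a Sylow $p$-subgroup of $H$, then $\rC(S,Y)$ maps onto the $p$-primary part of $\rC(H,Y)$.

{\rm(2)} If $Y$ is induced from a lattice $Y_1$ for a subgroup $H_1$, then $\rC(H_1,Y_1)$ maps onto $\rC(H,Y)$.
\end{lemma}
\begin{proof}
The maps come from the inclusions of $Y(S)$ and $Y_1(H_1)$ in $Y(H)$. On $\hat\rH^{-1}$ these induce the corestriction and the Shapiro isomorphism.
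\end{proof}

Recall that if $H$ is transitive on a set of $p$-power cardinality, then so are its Sylow $p$-subgroups.

\begin{lemma}\label{l:der}
Let a finite $p$-group $S$ act on a finite set $X$.

{\rm(1)} If there are at most $p$ orbits, none of length one, then some element of $S$ has no fixed point.

{\rm(2)} If $p=2$, the action is transitive and $x\neq y$ are in $X$, then some element of $S$ without fixed point sends $x$ to $y$.
\end{lemma}
\begin{proof}
(1) The stabilizers of the points of one orbit lie in a single normal subgroup of index $p$. A union of at most $p$ such subgroups has fewer than $|S|$ elements.

(2) We may assume the action faithful. A central involution $z$ then has no fixed point. If $y=zx$, take $z$. Otherwise, induction applied to $X/\langle z\rangle$ gives $\gamma$ without fixed point on this quotient and with $\gamma x\in\{y,zy\}$. Take $\gamma$ or $z\gamma$.
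\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\Q^n$ and $E=\{\pm e_i\}$. If $H$ acts by signed permutations, we call $e\in E$, and its orbit, \emph{$H$-symmetric} if $-e\in He$. The invariant vectors are spanned by the sums of the non-symmetric orbits. Hence:
\begin{itemize}
\item[(S)] $\Q^n(H)$ meets $(\frac12+\Z)^n$ if and only if all non-symmetric orbits have even length.
\end{itemize}
The weights of $A_{n-1}$ in a given class modulo the root lattice are the vectors of sum zero with all coordinates congruent modulo $\Z$ to a given $j/n$. Hence, for $H\subseteq\fS_n$:
\begin{itemize}
\item[(A)] a class of order $d$ meets $\Q^n(H)$ if and only if $d$ divides the length of every orbit of $H$ on $\{1,\dots,n\}$.
\end{itemize}

\subsection{Root systems}

Let $\Phi$ be a reduced root system, $Q=\Z\Phi$ and $V=Q\otimes\Q$. Simple roots are numbered as in \cite{Bou}. For a homomorphism $\eps$ from $Q$ to an abelian group, let $\Phi_\eps=\Phi\cap\ker\eps$.

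\begin{lemma}\label{l:W}
Let $H\subseteq W(\Phi)$. There is a subset $J$ of a basis of $\Phi$ with $H\subseteq W(J)$ and $Q(H)=\Z J$. If $\eps$ vanishes on $Q(\gamma)$ for all $\gamma\in H$, then $H\subseteq W(\Phi_\eps)$.
\end{lemma}
\begin{proof}
The pointwise stabilizer of $V^H$ is a parabolic subgroup $W(J)$ \cite[Chap.~V, \S3.3]{Bou}. It contains $H$, so its fixed space is $V^H$. Thus $J$ spans $V(H)$, and $Q(H)=\Z J$. For the last assertion apply this to each $\langle\gamma\rangle$.
\end{proof}

By Borel and de Siebenthal \cite{BdS}, for a nonzero $\eps:Q\to\Z/2$ the type of $\Phi_\eps$ is given by the following table.
\begin{equation}\label{e:inv}
\begin{array}{c|c|c|c|c}
\Phi&F_4&E_6&E_7&E_8\\ \hline
\Phi_\eps&B_4,\ C_3+A_1&D_5,\ A_5+A_1&A_7,\ E_6,\ D_6+A_1&D_8,\ E_7+A_1
\end{array}
\end{equation}
Each type forms one orbit under the Weyl group, and $\ker\eps=\Z\Phi_\eps$ when $\Phi_\eps$ has full rank.

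\subsection{Galois cohomology}

From now on $k$ is a global field and $L/k$ is a finite Galois extension with group $\Gamma$. By Chebotarev's theorem, each cyclic subgroup of $\Gamma$ is the decomposition group of infinitely many places of $L$. So the decomposition groups form an admissible family $\sD$, and we write $Y_\an$ for $Y_\sD$. For each place $v$ of $k$ we fix a decomposition group $\Gamma_v$ above $v$.

Let $U$ be a $k$-torus split by $L$, with cocharacter lattice $Y$. Tate--Nakayama theory \cite{Ta} gives $\rH^1(k_v,U)=Y(\Gamma_v)/I_{\Gamma_v}Y$ and an exact sequence, functorial in $U$,
\begin{equation}\label{e:TN}
\rH^1(k,U)\to\bigoplus_v\rH^1(k_v,U)\xrightarrow{\ \sum\ }Y(\Gamma)/I_\Gamma Y\to\sha^2(k,U)\to0 .
\end{equation}
In particular,
\begin{equation}\label{e:sha}
\sha^2(k,U)\simeq Y(\Gamma)/Y_\an .
\end{equation}

\begin{lemma}\label{l:surj}
Let $\Sigma$ be a finite set of places. If all $\Gamma_v$ with $v\in\Sigma$ are cyclic, or if $\rC(\Gamma,Y)=0$, then $\rH^1(k,U)\to\prod_{v\in\Sigma}\rH^1(k_v,U)$ is onto.
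\end{lemma}
\begin{proof}
In both cases the sum of a family of classes indexed by $\Sigma$ is represented in $\sum_\gamma Y(\gamma)$. By Chebotarev's theorem we can add classes at places outside $\Sigma$ to make the sum zero. Now apply \eqref{e:TN}.
\end{proof}

Let $\tilde G$ be a semisimple simply connected $k$-group with center $Z$. Let $\delta:\rH^1(\,\cdot\,,\tilde G/Z)\to\rH^2(\,\cdot\,,Z)$ be the connecting map in flat cohomology. We use the following standard facts.
\begin{itemize}
\item[(G1)] Over a nonarchimedean completion $k_v$, the map $\delta$ is bijective.
\item[(G2)] The map $\xi\mapsto(\delta\xi,(\xi_v)_{v\text{ real}})$ is a bijection from $\rH^1(k,\tilde G/Z)$ onto the set of all $(t,(\xi_v))$ with $t\in\rH^2(k,Z)$ and $\delta\xi_v=t_v$ at each real place.
\item[(G3)] A class in $\rH^1(k,\tilde G)$ which is trivial at the real places is trivial, and $\tilde G$ satisfies weak approximation.
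\end{itemize}
The cohomological statements rest on theorems of Kneser, Bruhat--Tits, Harder and Chernousov; see \cite[\S5]{Bo2} for number fields, and \cite{GA}, \cite{BK} for all global fields. Weak approximation follows from strong approximation (\cite[Chap.~7]{PlR}, \cite{Pr}).

\section{The obstruction group of a twisted root datum}

Let $\Psi$ be a reduced twisted root datum over $k$. Let $T$ and $T'$ be the tori of $\sico(\Psi)$ and $\ad(\Psi)$, and suppose that $L$ splits them. Their cocharacter lattices are $Q$ and $P$. Put $V=Q\otimes\Q$ and $Z=\ker(T\to T')$. By \eqref{e:sha},
\begin{equation}\label{e:ob}
\Ob(\Psi)\simeq\ker\big(\sha^2(k,T)\to\sha^2(k,T')\big).
\end{equation}
Write $\sico(\Psi)=\prod_i\mathrm R_{k_i/k}(\Psi_i)$ with each $\Psi_i$ absolutely simple. Then \eqref{e:ob} and Shapiro's lemma give
\begin{equation}\label{e:prod}
\Ob(\Psi)\simeq\bigoplus_i\Ob(\Psi_i).
\end{equation}

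\subsection{A criterion for the existence of rational points}

The action of the Galois group on $\Psi$, taken modulo the Weyl group, defines a quasi-split group $G_0$ with an orientation $u_0$. By the theorem of Gille and Raghunathan, in the form proved in \cite{GL}, the space $\fE(G_0,\Psi,u_0)$ has a $k$-point $f_0$. We use $f_0$ to view $T$ and $T'$ as maximal tori of $\sico(G_0)$ and $\ad(G_0)$. By \cite{L}, we have $\fE(G_0,\Psi,u_0)\simeq\ad(G_0)/T'$.

For a pair $(G,u)$, the isomorphisms $G_0\to G$ carrying $u_0$ to $u$ form a torsor. Let $\xi\in\rH^1(k,\ad(G_0))$ be its class. Every class arises in this way, by twisting. The space $X=\fE(G,\Psi,u)$ is the twist of $\ad(G_0)/T'$ by $\xi$. So for a field $K\supseteq k$ we have \cite[Chap.~I, \S5.4]{Se}
\begin{equation}\label{e:red}
X(K)\neq\emptyset\iff\xi_K\text{ comes from }\rH^1(K,T').
\end{equation}
Let $t=\delta\xi\in\rH^2(k,Z)$; up to sign, this is the Tits class of $G$. Let $\eta(G,u)$ be its image in $\rH^2(k,T)$.

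Suppose that $X$ has points everywhere locally. Then for each $v$ we can choose $\mu_v\in P(\Gamma_v)$ whose class in $\rH^1(k_v,T')$ is sent to $t_v$ by $\delta$. Since $\xi_v$ is trivial for almost all $v$, we take $\mu_v=0$ for almost all $v$.

\begin{theo}\label{t:crit}
{\rm(1)} If $X$ has points everywhere locally, then
$$X(k)\neq\emptyset\iff\eta(G,u)=0\iff\sum_v\mu_v\in Q_\an+I_\Gamma P.$$

{\rm(2)} The classes $\eta(G,u)$ of the pairs for which $X$ has points everywhere locally are exactly the elements of the group \eqref{e:ob}. Hence $\Psi$ satisfies the local-global principle if and only if $\Ob(\Psi)=0$.
\end{theo}
\begin{proof}
We use, for $K=k$ and $K=k_v$, the exact sequence
$$\rH^1(K,T)\to\rH^1(K,T')\xrightarrow{\delta}\rH^2(K,Z)\to\rH^2(K,T)\to\rH^2(K,T').$$
Together with \eqref{e:red}, it shows that $\eta(G,u)_K=0$ if $X(K)\neq\emptyset$.

(1) Suppose $\eta(G,u)=0$, so that $t=\delta x$ with $x\in\rH^1(k,T')$. At a real place $v$, the class $\xi_v$ comes from some $y_v\in\rH^1(k_v,T')$, and $y_v-x_v$ comes from $\rH^1(k_v,T)$. By Lemma \ref{l:surj} we may change $x$ by a class from $\rH^1(k,T)$ so that $x_v=y_v$ at all real places. By (G2), $x$ then maps to $\xi$. So $X(k)\neq\emptyset$.

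A maximal torus of a Borel $k$-subgroup of $\sico(G_0)$ is quasi-trivial, and so is its quotient by $Z$. Hence $\rH^2(k,Z)$ injects into the $\rH^2$ of a quasi-trivial torus, and $\sha^2(k,Z)=0$. Thus $\eta(G,u)=0$ if and only if some global class $x$ satisfies $\delta x_v=t_v$ for all $v$. The elements of $\bigoplus_v\rH^1(k_v,T')$ lying over $(t_v)$ are those represented by $(\mu_v+q_v)$, with $q_v\in Q(\Gamma_v)$ almost all zero. By \eqref{e:TN}, one of them is global if and only if $\sum\mu_v\in Q_\an+I_\Gamma P$.

(2) If $X$ has points everywhere locally, $\eta(G,u)$ is locally trivial and dies in $\rH^2(k,T')$. Conversely, let $\eta$ have these two properties. Lift it to $t\in\rH^2(k,Z)$, and write $t_v=\delta y_v$ with $y_v\in\rH^1(k_v,T')$. By (G2) there is $\xi$ with $\delta\xi=t$ such that $\xi_v$ is the image of $y_v$ at each real place. By (G1) the same holds at each finite place. The pair $(G,u)$ defined by $\xi$ has points everywhere locally, and $\eta(G,u)=\eta$.
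\end{proof}

\subsection{Classical types}\label{s:cl}

Let $\Lambda=\Z^n$. In type $C_n$, including $A_1$, we have $Q=\Lambda$. In types $B_n$ and $D_n$, the lattice $Q$ consists of the vectors of $\Lambda$ with even coordinate sum. In type $A_{n-1}$ with $n\geq3$, it consists of those with sum zero. Let $H$ act on the system of coroots. In type $D_4$, assume that its image in the automorphism group of the Dynkin diagram has order at most $2$. Then, in suitable coordinates, $H$ acts on $\Lambda$ by signed permutations. In type $A_{n-1}$ it acts through $\fS_n\times\{\pm1\}$.

Let $\sD$ be an admissible family. The \emph{graph} of $(H,\sD)$ has as vertices the symmetric orbits of $H$ on $E$. Two vertices are joined if, for some $D\in\sD$, both contain a $D$-symmetric vector. The \emph{graph of $\Psi$} is that of $\Gamma$ with its decomposition groups. If we view $E$ as an \'etale algebra with involution, the vertices are the field factors stable under the involution. Two of them are joined when both are non-split over their fixed fields above a common place of $k$, as in \cite{BLP3}.

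\begin{prop}\label{p:cl}
Let $c$ be the number of connected components of the graph of $(H,\sD)$.
\begin{itemize}
\item[(1)] In types $A$, $B$ and $D$ we have $Q(H)/Q_\sD\simeq(\Z/2)^{\max(c-1,0)}$.
\item[(2)] We have $\rC(H,Q)=0$ in type $C$, and also in type $A_{n-1}$ if $H$ acts through $\fS_n$ or $n$ is odd.
\item[(3)] For $\Psi$ of classical, non-trialitarian type, $\Ob(\Psi)=\sha^2(k,T)$.
\end{itemize}
\end{prop}
\begin{proof}
The group $\Lambda/I_H\Lambda$ has one summand $\Z/2$ for each symmetric orbit and one summand $\Z$ for each pair of opposite non-symmetric orbits. So $\Lambda(H)$ is generated by $I_H\Lambda$ and the $H$-symmetric vectors. If $\gamma e=-e$, then $e\in\Lambda(\gamma)$. Hence $\rC(H,\Lambda)=0$, which settles type $C$. The inclusion $Q\subseteq P$ factors equivariantly through $\Lambda$ (in type $A$, by orthogonal projection). So $Q(\Gamma)\subseteq P_\an$, which proves (3).

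For (1), put $M=Q_\sD$. Define $\pi:\Lambda\to(\Z/2)^c$ by sending an $H$-symmetric vector to the basis vector indexed by its component, and the other vectors of $E$ to $0$. This map kills $I_H\Lambda$. For $x\in\Lambda(H)$, the coordinate sums of $x$ and $\pi(x)$ agree modulo $2$. Using the differences $e_i-e_j$ of symmetric vectors, we see that $\pi(Q(H))$ is the subgroup of vectors of sum zero. For $D\in\sD$, all $D$-symmetric vectors lie in one component, so $\pi(Q(D))=0$. It remains to show that $\pi$ is injective on $Q(H)/M$.

In types $B$ and $D$ we have $I_H\Lambda\subseteq M$. Also $e-e'\in M$ if $e$ and $e'$ are both $D$-symmetric. So $\Lambda(H)/M$ is generated by one element for each component, and these are killed by $2$. Thus $\pi$ is injective on it.

In type $A$, let $H^+$ be the subgroup acting through $\fS_n$. Then $I_{H^+}\Lambda\subseteq M$. If $H=H^+$, then $c=0$ and $\Lambda(H)=M$. Otherwise let $\gamma\notin H^+$. The class $z$ of $(1-\gamma)e_i$ modulo $M$ does not depend on $i$, since $(1-\gamma)Q\subseteq M$. It does not depend on $\gamma$, since $I_{H^+}\Lambda\subseteq M$. Two vectors $e_i,e_j$ in the same $H$-orbit are $H^+$-conjugate. So, as before, all $e_i$ in the $l$-th component have the same class $x_l$, and $2x_l=z$. Every element of $\Lambda(H)/M$ therefore has the form $mz+\sum_{l\in I}x_l$. If $\pi$ kills it, then $I=\emptyset$. If moreover its coordinate sum $2m$ is zero, it is zero. This proves (1).

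Finally, let $n$ be odd in type $A_{n-1}$. By (1) and Lemma \ref{l:syl} we may assume that $H$ is a $2$-group. It then fixes an index $i$. An element negating some vector of $E$ lies outside $H^+$, so it negates $e_i$. Hence $c\leq1$, which completes (2).
\end{proof}

\subsection{The exponent of the Shafarevich group}

\begin{theo}\label{t:two}
Let $\Phi$ be a reduced root system, $Q=\Z\Phi$ and $H\subseteq\Aut(\Phi)$. Then $\rC(H,Q)$ is killed by $2$. In particular, $\sha^2(k,T)$ is killed by $2$ for every $\Psi$.
\end{theo}

We treat the essential case first.

\begin{lemma}\label{l:E8}
The group $\rC(H,Q)$ is killed by $2$ if $\Phi$ is of type $E_8$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:syl} we may assume that $H$ is a $p$-group. By Lemma \ref{l:W}, the group $M=\sum_\gamma Q(\gamma)$ is generated by a set of roots $\Phi_0$, and this set spans $V(H)$. Suppose that $Q(H)/M$ is not killed by $2$. Then it has a character $\chi$ of order $d$, where $d=4$ if $p=2$ and $d=p$ otherwise.

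Extend $\chi$ to $Q$, and write it as $(x,\cdot)$ modulo $\Z$ with $x\in V$. Let $y$ be a vertex of the facet of the affine Weyl group which contains $x$. Every affine root hyperplane through $x$ contains $y$, so $(y,\beta)=(x,\beta)$ for $\beta\in\Phi_0$. Thus $\eps=(y,\cdot)$ modulo $\Z$ also extends $\chi$.

As $y$ is a vertex of an alcove, a basis of $\Phi_\eps$ is obtained by deleting one node from the extended Dynkin diagram. We have $\ker\eps=\Z\Phi_\eps$. The quotient $Q/\Z\Phi_\eps$ is generated by the deleted root, and its order is the coefficient of that root in the highest root. The deleted root projects, on each component of $\Phi_\eps$, to minus the fundamental weight of the adjacent node.

Choose $z\in Q(H)$ with $\eps(z)$ of order $d$. The table lists the possibilities. Its last row gives the orders of the components of $z$ modulo the root lattices of the components of $\Phi_\eps$.
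$$\begin{array}{c|cccccc}
\Phi_\eps&A_8&A_5+A_2+A_1&2A_4&A_7+A_1&D_5+A_3&E_6+A_2\\ \hline
d&3&3&5&4&4&3\\
z&3&(3,3,1)&(5,5)&(4,2)&(4,4)&(3,3)
\end{array}$$
By Lemma \ref{l:W}, $H\subseteq W(\Phi_\eps)$. So $V(H)$ and all the $V(\gamma)$ decompose along the components of $\Phi_\eps$. In each case we find $\gamma\in H$ such that $V(\gamma)$ meets a nonzero class of $Q/\Z\Phi_\eps$. This contradicts $\eps(Q(\gamma))=0$.

\emph{The first three cases.} The group $H$ permutes $9$, $6+3$ or $5+5$ letters. By (A), all orbit lengths are divisible by $p$, so there are at most $p$ orbits. By Lemma \ref{l:der}(1), some $\gamma$ fixes no letter. By (A), $V(\gamma)$ meets the class of $z$.

\emph{The case $A_7+A_1$.} The orbits on the $8$ letters have length divisible by $4$, so there are at most two. Some $\gamma$ fixes none of these letters, and $V(\gamma)$ meets the class of $2z$.

\emph{The case $D_5+A_3$.} By (A), $H$ is transitive on the $4$ letters of $A_3$. Being a $2$-group, it stabilizes one of the five pairs $\{\pm e_i\}$ of $D_5$. The coordinates of $z$ in $D_5$ are half-integers and $z\in V(H)$, so $H$ does not fix this $e_i$. By Lemma \ref{l:der}(1), some $\gamma$ negates $e_i$ and fixes none of the $4$ letters. As $e_i$ represents the class of order $2$ for $D_5$, the space $V(\gamma)$ meets the class of $2z$.

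\emph{The case $E_6+A_2$.} Let $U$ be the span of $E_6$. The span of a subset $J$ of a basis of $E_6$ contains a weight outside the root lattice if and only if $J\supseteq\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$ \cite[Planche V]{Bou}. By Lemma \ref{l:W}, it follows that $f=\dim U^H\leq2$. The group $H$ acts nontrivially on $A_2$, with kernel $H_0$ of index $3$. The mean trace on $U$ is $f$ over $H$, and at least $f$ over $H_0$. So some $\gamma\notin H_0$ has trace at most $2$ on $U$.

The dimension of $U(\gamma)$ is even. If it were $0$ or $2$, the trace would be $6$ or $3$. So $U(\gamma)$ is spanned by a set $J$ of $4$ or $6$ simple roots, and $\gamma\in W(J)$ has no nonzero fixed vector in this span. The subdiagrams of rank $4$ have types $A_4$, $D_4$, $A_3+A_1$, $A_2+2A_1$ and $2A_2$. Only for the last does the Weyl group contain such an element of $3$-power order. Hence $J\supseteq\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$, and $U(\gamma)$ meets all three classes of weights. Since $V(\gamma)$ also contains the plane of $A_2$, it meets the class of $z$.
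\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
By Lemma \ref{l:syl} we may assume that $\Phi$ is irreducible and $H$ is a $p$-group. Proposition \ref{p:cl} covers the classical types, except $D_4$ with $p=3$. It also covers $G_2$, which has the same lattice and automorphism group as $A_2$.

Likewise $F_4$ has the same lattice and automorphism group as $D_4$. A Sylow $3$-subgroup of this group is generated by rotations of order $3$ in two orthogonal planes. Each of its subgroups $H$ contains an element $\gamma$ with $V(\gamma)=V(H)$, so $\rC(H,Q)=0$.

Let $\Phi$ be of type $E_6$ or $E_7$. If $H\subseteq W(\Phi)$, embed $\Phi$ as a parabolic subsystem of $E_8$. This changes neither $Q(H)$ nor the $Q(\gamma)$, and Lemma \ref{l:E8} applies. There remains $E_6$ with $p=2$. The group $\Aut(E_6)=W(E_6)\times\{\pm1\}$ embeds in $W(E_8)$, and preserves the sublattice $\Z E_6\oplus\Z A_2$ of index $3$. As $H$ is a $2$-group, the inclusion of this sublattice induces an isomorphism on $\rC(H,\cdot)$. So $\rC(H,\Z E_6)$ is a direct summand of $\rC(H,\Z E_8)$.

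The last assertion follows from \eqref{e:sha}, with $\Phi$ the system of coroots.
\end{proof}

\begin{coro}\label{c:eps}
Let $\sD$ be an admissible family of subgroups of $H$, and let $x\in Q(H)\setminus Q_\sD$. There is $\eps:Q\to\Z/2$ with $\eps(Q_\sD)=0$ and $\eps(x)\neq0$.
\end{coro}
\begin{proof}
The torsion subgroup of $Q/Q_\sD$ is a direct summand, and is killed by $2$.
\end{proof}

\subsection{Exceptional types}

\begin{prop}\label{p:D4}
Let $\Psi$ be of type ${}^3D_4$ or ${}^6D_4$. If $\Psi$ is as in case 2 of Theorem A, then $\Ob(\Psi)=\sha^2(k,T)\simeq\Z/2$. Otherwise both groups vanish.

In the first situation, let $\alpha$ be the root with coroot $e_4$. If $\fE(G,\Psi,u)$ has points everywhere locally, it has a $k$-point if and only if $\sum_v\langle\alpha,\mu_v\rangle$ is even.
\end{prop}
\begin{proof}
We may assume that $\Gamma$ acts faithfully. Realize the coroots as the short roots $\pm e_i$, $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of a system $\Phi$ of type $F_4$. Then $\Gamma\subseteq W(\Phi)$ and
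$$Q=\Z^4\cup(\tfrac12+\Z)^4,\qquad P=\{\tfrac12y:\ y\in\Z^4,\ \textstyle\sum y_i\text{ even}\}.$$
The Weyl group $W$ of $\Psi$ is generated by the short reflections, and the image of $\Gamma$ in $W(\Phi)/W\simeq\fS_3$ has order divisible by $3$.

Suppose $Q(\Gamma)\neq Q_\an$, and take $\eps$ as in Corollary \ref{c:eps}. By Lemma \ref{l:W}, $\Gamma\subseteq W(\Phi_\eps)$. The long reflections of $C_3+A_1$ commute, so they generate a $2$-group. Hence $\Phi_\eps$ is of type $B_4$, and we may assume $\ker\eps=\Z^4$. Then $\Gamma$ consists of signed permutations, and its image in $\fS_4$ contains a $3$-cycle. By (S):
\begin{itemize}
\item[(i)] $\Gamma$ has no non-symmetric orbit of odd length on $E$;
\item[(ii)] every decomposition group has such an orbit. In particular, every element of $2$-power order fixes a vector of $E$.
\end{itemize}

If $\Gamma$ were transitive on the four indices, a Sylow $2$-subgroup would contain an element moving all of them, contrary to (ii). So we may assume that the orbits on indices are $\{1,2,3\}$ and $\{4\}$. By (i), all $e_i$ are $\Gamma$-symmetric. A Sylow $2$-subgroup of the stabilizer of the index $3$ is a Sylow subgroup of $\Gamma$, so it acts nontrivially on both $e_3$ and $e_4$. One of its elements $\gamma$ negates both. By (ii), $\gamma$ fixes $e_1$ or $e_2$, so it is diagonal.

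Let $N$ be the group of diagonal elements of $\Gamma$. It is stable under the $3$-cycle. The product of $\gamma$ with its conjugate by the $3$-cycle changes exactly two of the first three signs, and fixes $e_4$. So $N$ contains $s_1s_2$ and $s_2s_3$, and therefore also $s_4$ or $-1$. By (ii), $-1\notin N$. Hence $N=\langle s_1s_2,s_2s_3,s_4\rangle$.

If some element of $\Gamma$ induced the transposition $(12)$, we could multiply it by an element of $N$ so that it negates $e_3$ and $e_4$. This contradicts (ii). So $\Gamma$ is generated by $N$ and an element of order $3$. After changing the signs of the $e_i$, this element permutes $e_1,e_2,e_3$ cyclically. Thus $\Gamma=\fA_4\times\langle s_4\rangle$, and the type is ${}^3D_4$. A subgroup of $\Gamma$ has a non-symmetric orbit of odd length if and only if it fixes $e_4$ or its image in $\fA_4$ has order at most $3$. So (ii) is the condition of Theorem A.

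Conversely, suppose that this condition holds. Then $Q(\Gamma)=Q$ and, by (S), $Q_\an=\Z^4$. The vectors $\frac12(e_1+e_2)\in P(s_1s_2)$ and $\frac12(e_3+e_4)\in P(s_2s_3s_4)$ have their sum in $Q\setminus\Z^4$. Hence $\Ob(\Psi)=Q/\Z^4\simeq\Z/2$.

Finally, $Q_\an+I_\Gamma P$ contains $\Z^4$, $\frac12(e_1-e_2)$ and $\frac12(e_2-e_3)$. These generate the kernel of the map $\langle\alpha,\cdot\rangle:P\to\Z/2$. This map is $\Gamma$-invariant and kills $Q_\an$, so its kernel equals $Q_\an+I_\Gamma P$. Now apply Theorem \ref{t:crit}(1).
\end{proof}

Now let $\Psi$ be of type $E_7$. Call a root $\alpha$ \emph{isolated} if it vanishes on all locally anisotropic coroots other than $\pm\alpha^\vee$. Let $\mathcal N$ be the set of locally anisotropic vectors of $P\setminus Q$.

\begin{prop}\label{p:E7}
In type $E_7$, we have $\Ob(\Psi)\neq0$ if and only if some isolated root takes values of both parities on $\mathcal N$. If $\fE(G,\Psi,u)$ has points everywhere locally, it has a $k$-point if and only if $\sum_v\langle\alpha,\mu_v\rangle$ is even for every isolated root $\alpha$.
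\end{prop}
\begin{proof}
Identify roots and coroots by the inner product for which they have square length $2$. Since $\Gamma$ acts through the Weyl group, $I_\Gamma P\subseteq Q_\an$. By Lemma \ref{l:W}, $Q_\an$ is generated by the locally anisotropic coroots. So a root is even on $Q_\an$ if and only if it is isolated. If $\mathcal N$ is empty, then $P_\an=Q_\an$ and both assertions follow.

Suppose $\mathcal N\neq\emptyset$. As $[P:Q]=2$, we have $2\mathcal N\subseteq Q_\an$, and $\Ob(\Psi)$ is generated by the differences of elements of $\mathcal N$. Every homomorphism $Q\to\Z/2$ is given by some $x\in P/2P$. If it kills $Q_\an$, then $x\in Q/2P$, because $(x,2\mu)$ is odd for $x,\mu\in P\setminus Q$.

The group $Q/2P$ has order $64$, and nonzero vectors of $2P$ have square length at least $6$. For two roots $\alpha,\beta$, one of $\alpha\pm\beta$ has square length at most $4$. So the $63$ pairs $\pm\alpha$ represent the $63$ nonzero classes. The nonzero homomorphisms $Q/Q_\an\to\Z/2$ are therefore those given by the isolated roots. By Corollary \ref{c:eps} they separate the elements of $\Ob(\Psi)$. This proves the first assertion.

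The class $t$ is a Brauer class of order at most $2$, and $\mu_v\notin Q$ exactly when $t_v\neq0$. The number of such places is even, so $\sum\mu_v\in Q\cap P_\an$. The second assertion now follows from Theorem \ref{t:crit}(1).
\end{proof}

\begin{remark}
These vectors can be read off from the local Tits indices. Choose $J$ for $\Gamma_v$ as in Lemma \ref{l:W}. By \cite[Planche VI]{Bou}, $P(\Gamma_v)\not\subseteq Q$ if and only if $J\supseteq\{\alpha_2,\alpha_5,\alpha_7\}$. One may take $\mu_v=\frac12(\alpha_2+\alpha_5+\alpha_7)$, in this basis, at the places where the Tits algebra of $G$ ramifies, and $\mu_v=0$ elsewhere.
\end{remark}

\begin{proof}[Proof of Theorem A]
The first two assertions are Theorem \ref{t:crit}(2) and \eqref{e:prod}. By its definition, $\Ob(\Psi)$ is killed by $[P:Q]$. By Theorem \ref{t:two} it is killed by $2$. So it vanishes in types $G_2$, $F_4$, $E_6$ and $E_8$. All other types are covered by Propositions \ref{p:cl}, \ref{p:D4} and \ref{p:E7}.
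\end{proof}

\section{Simple tori and the size of the obstruction}

\subsection{Simple tori and weak approximation}

\begin{prop}\label{p:irr}
Let $\Phi$ be a reduced root system, $Q=\Z\Phi$ and $H\subseteq\Aut(\Phi)$. If $V=Q\otimes\Q$ is an irreducible $\Q[H]$-module, then $\rC(H,Q)=0$.
\end{prop}
\begin{proof}
The group $H$ permutes the components of $\Phi$ transitively, and the stabilizer of a component acts irreducibly on its span. By Lemma \ref{l:syl}(2) we may assume $\Phi$ irreducible. We replace $G_2$ by $A_2$, and $D_4$ by $F_4$.

In the remaining classical types, $H$ is transitive on the indices, since a nonempty proper stable set of indices gives a nonzero proper stable subspace of $V$. So the graph has at most one vertex, and Proposition \ref{p:cl} applies.

Let $\Phi$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and suppose $\rC(H,Q)\neq0$. By Corollary \ref{c:eps}, some nonzero $\eps:Q\to\Z/2$ kills all $Q(\gamma)$. It is $H$-invariant, so $H$ preserves $\Phi_\eps$. In table \eqref{e:inv}, irreducibility leaves only $B_4\subset F_4$, $A_7\subset E_7$ and $D_8\subset E_8$. In these cases $H\subseteq W(\Phi_\eps)$ by Lemma \ref{l:W}.

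For $A_7$, the group $H$ is transitive on $8$ letters. A Sylow $2$-subgroup contains an element $\gamma$ fixing no letter. By (A), $V(\gamma)$ meets the class of order $2$, which is $Q\setminus\ker\eps$. This is a contradiction.

For $B_4$ and $D_8$, the group $H$ is transitive on the indices and has no nonzero fixed vector. So it is transitive on $E$, and so is a Sylow $2$-subgroup. By Lemma \ref{l:der}(2), some $\gamma$ of $2$-power order negates $e_1$ and fixes no vector of $E$. By (S), $V(\gamma)$ contains a vector $x$ with all coordinates in $\frac12+\Z$. It also contains $x+e_1$. At least one of these two vectors lies in $Q$, and neither lies in $\ker\eps=\Z\Phi_\eps$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Under condition 1, Proposition \ref{p:irr} applied to each $k$-simple factor gives $\rC(\Gamma,Q)=0$. Under condition 2, the same follows from Theorem \ref{t:two} and Lemma \ref{l:syl}(1). In particular $\Ob(\Psi)=0$.

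The rest is the usual argument for homogeneous spaces. If $X=\fE(G,\Psi,u)$ has points everywhere locally, it has a $k$-point, and $X\simeq\tilde G/T$ with $\tilde G=\sico(G)$. For a field $K\supseteq k$, the orbits of $\tilde G(K)$ on $X(K)$ correspond to the kernel of $\rH^1(K,T)\to\rH^1(K,\tilde G)$.

Let $\Sigma$ be a finite set of places containing the real ones, and let $x_v\in X(k_v)$ for $v\in\Sigma$. By Lemma \ref{l:surj}, the classes of the $x_v$ come from one class in $\rH^1(k,T)$. By (G3) this class dies in $\rH^1(k,\tilde G)$, so it is the class of some $x\in X(k)$. Then $x_v=g_vx$ with $g_v\in\tilde G(k_v)$, and we approximate $(g_v)$ by an element of $\tilde G(k)$.
\end{proof}

\begin{remark}
A generic datum satisfies condition 1. In case 2 of Theorem A, the torus $T$ is anisotropic over $k$ and isogenous to a product of two simple tori. So one cannot allow even two simple factors in condition 1.
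\end{remark}

\subsection{The groups which occur}

The first assertion of Theorem C follows from Theorem \ref{t:two} and \eqref{e:ob}. For the table we need two lemmas.

\begin{lemma}\label{l:kraft}
{\rm(1)} Let $N_1,\dots,N_c$ be powers of $2$. If $\sum1/N_i\leq1$, then $\sum N_i\geq a(c)$. If $\sum1/N_i<1$, then $\sum N_i\geq2b(c)$.

{\rm(2)} Let $q=2^d\leq c<2q$. The group $\F_2^{d+1}$ is a disjoint union of $c$ cosets of subgroups whose indices add up to $a(c)$. The set $\F_2^{d+1}\setminus\{0\}$ is a disjoint union of $c$ cosets whose indices add up to $2b(c)$; if $c\geq3$, these last indices are all at least $4$.
\end{lemma}
\begin{proof}
(1) For $N$ a power of $2$, the number $\varphi(N)=(N-q)(N-2q)/N$ is nonnegative. We have
$$\sum N_i=3qc-2q^2\sum1/N_i+\sum\varphi(N_i),$$
which gives the first bound. In the second case, $\sum1/N_i\leq1-1/N$ with $N=\max N_i$. Hence
$$\sum N_i\geq a(c)+2q^2/N+\varphi(N)=a(c)-3q+N+4q^2/N\geq a(c)+q=2b(c).$$

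(2) Start from the $q$ cosets of a subgroup of order $2$. For the first partition, split $c-q$ of them into points. The sum of the indices is $(2q-c)q+2(c-q)\cdot2q=a(c)$. For the second, split $c-q+1$ of them, including the one through $0$, and discard $\{0\}$. The sum is now $a(c)+q$. All indices are $4$ if $c=3$, and at least $q\geq4$ if $c\geq4$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{l:cyc}
For every $m$, the field $k$ has a Galois extension with group $(\Z/2)^m$ whose decomposition groups are all cyclic.
\end{lemma}
\begin{proof}
Suppose that $L$ works for $m-1$. Let $\Sigma$ be a nonempty finite set of places containing the archimedean ones and those ramified in $L$. Let $\Sigma'$ be a finite set of places outside $\Sigma$ which split completely in $L$. Each local unit group has a character of order $2$. The group of $\Sigma$-units is finitely generated, and the $\Sigma$-class group is finite. By class field theory, the number of separable quadratic extensions split at $\Sigma$ and unramified outside $\Sigma'$ therefore tends to infinity with $|\Sigma'|$. Choose one, $K$, not contained in $L$. At each place, either $L$ or $K$ splits completely, or $LK$ is unramified. So $LK$ works for $m$.
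\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, only the listed types can have $\Ob(\Psi)\neq0$.

\medskip\noindent\textbf{Upper bounds in the classical types.}
Suppose $\Ob(\Psi)\simeq(\Z/2)^r$, and put $c=r+1$. Let $S$ be a Sylow $2$-subgroup of $\Gamma$. By Proposition \ref{p:cl} and Lemma \ref{l:syl}, $\Ob(\Psi)$ is a quotient of $\rC(S,Q)$. So the graph of $S$ with its cyclic subgroups has at least $c$ components.

Choose vertices $O_1,\dots,O_c$ in distinct components, and $f_i\in O_i$. Write $|O_i|=2m_i$. The $m_i$ are powers of $2$, and $\sum m_i\leq n$. The set
$$Y_i=\{\gamma\in S:\ \gamma f_i=-f_i\}$$
has $|S|/(2m_i)$ elements. These sets are pairwise disjoint and do not contain $1$. So $\sum1/(2m_i)<1$, and $n\geq b(c)$ by Lemma \ref{l:kraft}.

In type ${}^2A_{n-1}$, the $Y_i$ avoid the subgroup of index $2$ which acts through $\fS_n$. So $\sum1/m_i\leq1$ and $n\geq a(c)$.

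In type ${}^2D_n$, some element of $S$ is an odd permutation of $E$. Non-symmetric orbits come in isomorphic pairs, so we may choose $O_1$ such that the signature on $O_1$ is a nontrivial character of $S$. For the same reason, if $\gamma$ is odd on $O_1$, then $O_1$ contains a $\langle\gamma\rangle$-symmetric vector. Hence $Y_2,\dots,Y_c$ lie in the kernel of this character. So $\sum_{i\geq2}1/m_i<1$ and $n\geq1+2b(r)$.

\medskip\noindent\textbf{Examples in the classical types.}
By Lemma \ref{l:cyc}, it suffices to give an action of an elementary abelian $2$-group $\Gamma$ on the coroots whose graph, for the cyclic subgroups, has $c=r+1$ components.

For a coset $Y=y+H$ in $\Gamma$ with $0\notin Y$, let $\Gamma$ act on $E_Y=\Gamma/H$ by translation, and define $-e=e+y$. This is a signed permutation action on $[\Gamma:H]/2$ coordinates, with one symmetric orbit. An element $\gamma$ negates a vector of $E_Y$ if and only if $\gamma\in Y$. So $c$ disjoint cosets give a graph with $c$ vertices and no edges. The signature on $E_Y$ is nontrivial exactly when $[\Gamma:H]=2$.

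For $B_n$, take the second partition of Lemma \ref{l:kraft}(2), and add $n-b(c)$ coordinates with trivial action. The same works for ${}^1D_n$ if $c\geq3$. For ${}^1D_n$ and $c=2$, take two nonzero points of $\F_2^2$, which use $4$ coordinates, and add trivial coordinates.

For ${}^2D_n$, place the second partition for $r$ in a subgroup of index $2$ of $\Gamma$, and take the complement of this subgroup as one more coset. This uses $2b(r)+1$ coordinates. Add trivial coordinates.

For ${}^2A_{n-1}$, place the first partition for $c$ in a subgroup $\Gamma^+$ of index $2$, and translate it to $\Gamma\setminus\Gamma^+$. Take the elements of the sets $\Gamma^+/H$ as basis vectors. Then $\Gamma$ acts on $a(c)$ coordinates, with $\Gamma^+$ acting by permutations and the other elements by negatives of permutations. The number $n-a(c)$ is even. Add pairs of coordinates $e,e'$, fixed by $\Gamma^+$, on which the other elements act by $e\mapsto-e'$, $e'\mapsto-e$. They create no new vertex.

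\medskip\noindent\textbf{Type ${}^3D_4$.}
By Proposition \ref{p:D4}, $r\leq1$. Take a cyclic cubic extension $k'/k$ with generator $\tau$, and a quadratic character $\psi$ of $k'$ with $\psi^\tau\neq\psi$. The conjugates of $\psi\psi^\tau$ cut out an extension $L_1/k$ with group $\fA_4$. Let $K/k$ be a separable quadratic extension split at the finitely many places where the decomposition group of $L_1$ is not cyclic. Then $L=L_1K$ has group $\fA_4\times\Z/2$, and defines a datum as in case 2 of Theorem A.

\medskip\noindent\textbf{Type $E_7$.}
Suppose $r\geq1$, so that $m=\dim V(\Gamma)>0$. The mean trace of $\Gamma$ on $V(\Gamma)$ is zero, so some $\gamma$ has negative trace there. Its fixed space in $V(\Gamma)$ has dimension less than $m/2$, hence at most $3$. Now $\sha^2(k,T)$ is a quotient of $Q(\Gamma)/Q(\gamma)$, which is free of rank at most $3$. So $r\leq3$.

For the examples, identify subsets of $\Z/7$ with vectors of $\F_2^7$. The Hamming code $\mathcal H$ has dimension $4$. It consists of $\emptyset$, the lines $\ell_i=\{i,i+1,i+3\}$, and the complements of these sets. Let $\mathcal H_0$ be its subcode of words of even weight. There are orthogonal coroots $\beta_i$, $i\in\Z/7$, such that $P$ (resp.\ $Q$) consists of the vectors $\frac12\sum x_i\beta_i$ with $x\in\Z^7$ reducing modulo $2$ to a word of $\mathcal H$ (resp.\ $\mathcal H_0$) \cite[Chap.~5]{CS}. Let a subset $\gamma$ act as the product of the reflections in the $\beta_i$ with $i\in\gamma$. Then $V(\gamma)$ is spanned by these $\beta_i$.

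Let $\Gamma\subseteq\F_2^7$ be a subgroup none of whose elements contains a nonzero word of $\mathcal H_0$. Realize it with cyclic decomposition groups by Lemma \ref{l:cyc}. Then $Q_\an$ is generated by the $\beta_i$ moved by $\Gamma$. The group $P_\an/Q_\an$ is the subcode spanned by the lines contained in elements of $\Gamma$, and $\Ob(\Psi)$ is its even part.

Put $\gamma_i=\{1,2,3,5\}+i$. Together with $\emptyset$, these seven sets form a group, namely the image of $\mathcal H_0$ under $i\mapsto-i$. The set $\gamma_i$ contains $\ell_{i+2}$. It contains no other nonzero word of $\mathcal H$, since the minimal distance is $3$. So this group gives $\Ob(\Psi)=\mathcal H_0\simeq(\Z/2)^3$. A subgroup of order $4$ yields three distinct lines, which are linearly independent, and gives $(\Z/2)^2$. Finally, the group $\{\emptyset,\gamma_0,\ell_1,\{3,4,5\}\}$ yields exactly the lines $\ell_2$ and $\ell_1$, and gives $\Z/2$.
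\end{proof}

\end{document}
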